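\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}

\begin{document}

\title[Averaged kinetic decomposition]
{Averaged kinetic decomposition for the homogenization of transport equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jabin and Tzavaras on the effective
equation for transport by a periodic, divergence-free field, with no ergodicity
assumption. Their kinetic measure is averaged over one cell in the slow variable.
This produces a classical solution of the same kinetic equation, bounded in
$L^2$, and the cell constraint, the effective equation and its initial condition
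all follow from one identity on the torus. The proof uses no commutator estimate,
no ergodic theorem and no double-scale compactness theorem.
\end{abstract}

\maketitle

\section{Introduction}

A quantity carried by a rapidly oscillating flow need not travel, in the limit,
at a single velocity, because different parts of the period cell may drift at
different speeds. The basic model of this effect is
\begin{equation}\label{model}
\partial_t u_\eps+a\big(\tfrac x\eps\big)\cdot\nabla_x u_\eps=0,
\end{equation}
with $a$ periodic and divergence free. To describe the limit one keeps the
position $v$ in the cell as a kinetic variable. Jabin and Tzavaras \cite{JT} do so
through the measure
\begin{equation}\label{measure}
f_\eps(t,x,v)=u_\eps(t,x)\,\delta_p\big(v-\tfrac x\eps\big),
\end{equation}
where $\delta_p$ is the Dirac mass on the torus $\T^d=\R^d/\Z^d$. Its weak limit
$f$ is the double-scale limit of Nguetseng \cite{Nguetseng} and Allaire
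\cite{Allaire}, and it solves
\begin{equation}\label{kinetic}
\partial_t f_\eps+a(v)\cdot\nabla_x f_\eps+\frac1\eps\,a(v)\cdot\nabla_v f_\eps=0 .
\end{equation}
Let $K$ be the kernel of $a\cdot\nabla_v$ in $L^2(\T^d)$ and $P$ the orthogonal
projection onto $K$. The main result of \cite{JT}, Theorem 3.1 there, says that
$f$ takes values in $K$ and is determined by
$\partial_t f+(Pa)\cdot\nabla_x f=0$ and the projected initial data. That theorem
is our subject. The application of \eqref{measure} to enhanced diffusion, also
made in \cite{JT}, is a separate matter which we do not treat.

Formally, it suffices to apply $P$ to \eqref{kinetic}. The obstacle is that
$f_\eps$ is a singular measure, while the elements of $K$ are merely square
integrable. In \cite{JT} it is overcome by mollifying the elements of $K$ and
passing to the limit in a commutator. That proof also uses the double-scale
compactness theorem to see that $f$ is a function, the mean ergodic theorem to
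extend $P$ to $L^p$, and a separate study of the trace at $t=0$.

Our idea is to mollify $f_\eps$ instead, and only in $x$:
\begin{equation}\label{average}
F_\eps(t,x,v)=\int_{\R^d} f_\eps(t,x+\eps z,v)\,\rho(z)\,dz .
\end{equation}
The coefficients of \eqref{kinetic} do not depend on $x$, so there is no
commutator. The Dirac mass depends only on $v-x/\eps$, so averaging in $x$ removes
the singularity in $v$ as well. If $u_\eps$ is $C^1$, as we may assume, then
$F_\eps$ is a $C^1$ solution of \eqref{kinetic}, bounded in $L^2$. The stiff term
is then orthogonal to $K$ by the definition of $K$, and the formal argument
becomes a proof.

The homogenization of \eqref{model} goes back to Brenier \cite{Brenier},
E \cite{E}, and Hou and Xin \cite{HX}. More recently, Briane and Herv\'e \cite{BH}
characterized the fields for which the limit has a single velocity, and Briane and
Casado-D\'{\i}az \cite{BC} represented the weak limit when $a\cdot\nabla w$ has a
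positive lower bound for some $w\in C^1(\R^d)$. A different route applies
Birkhoff's theorem along the characteristics. Dalibard \cite{Dalibard} follows it
for a related Liouville equation and also obtains strong convergence, which is not
at issue here. The argument below needs no information on long trajectories.

Several of its ingredients are borrowed. The plan (find the constraint, project,
conclude by uniqueness) is that of \cite{JT} and of the double-scale method in
\cite{E,HX}. The average \eqref{average} is a version, with a smooth sliding
window, of the dilation or unfolding operator of \cite{ADH,CDG}, and the idea of
trading double-scale convergence for ordinary weak convergence comes from there.
What we add is the observation that the sliding window carries \eqref{model}
\emph{exactly} into \eqref{kinetic} and preserves smoothness.

Section \ref{sec:average} defines the average and lists its three properties.
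Section \ref{sec:hom} states and proves the theorem, and then discusses the meaning
of oscillating initial data. A classical property of $P$ is proved in the appendix.

\section{Averaged decomposition}\label{sec:average}

Throughout, $0<\eps\le1$ and $H=L^2(\R^d\times\T^d)$. Fix a nonnegative
$\rho\in C_c^\infty((0,1)^d)$ with integral $1$. For $w\in L^2(\R^d)$ set
\begin{equation}\label{defE}
(E_\eps w)(x,v)=\sum_{k\in\Z^d} w\big(\eps(v+k)\big)\,
\rho\big(v+k-\tfrac x\eps\big).
\end{equation}
This function is periodic in $v$, and at each point at most one term of the sum is
nonzero. Formula \eqref{defE} is \eqref{average} with the Dirac mass integrated
out, and we take it as the definition.

\begin{lemma}\label{lem:E}
Let $w\in L^2(\R^d)$. Then
\begin{equation}\label{norm}
\|E_\eps w\|_H=\|\rho\|_{L^2}\|w\|_{L^2}.
\end{equation}
For $\theta\in C^1_c(\R^d\times\T^d)$,
\begin{equation}\label{close}
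\Big|\iint (E_\eps w)\,\theta\,dx\,dv
-\int w(x)\,\theta\big(x,\tfrac x\eps\big)\,dx\Big|
\le C_\theta\,\eps\,\|w\|_{L^2},
\end{equation}
where $C_\theta$ depends only on bounds for $\nabla_x\theta$ and for the support
of $\theta$. If $w$ is $C^1$, then so is $E_\eps w$, and for any periodic field $a$,
\begin{equation}\label{inter}
a(v)\cdot\big(\nabla_x+\tfrac1\eps\nabla_v\big)E_\eps w
=E_\eps\Big(a\big(\tfrac\cdot\eps\big)\cdot\nabla w\Big).
\end{equation}
\end{lemma}

\begin{proof}
Summing over $k$ and integrating over $v\in\T^d$ amounts to integrating over
$v\in\R^d$. The substitution $y=\eps v$, $z=v-x/\eps$ in $\R^{2d}$ has Jacobian
$1$, and gives
\begin{align*}
\iint|E_\eps w|^2\,dx\,dv&=\iint |w(y)|^2\rho(z)^2\,dy\,dz,\\
\iint (E_\eps w)\,\theta\,dx\,dv
&=\iint w(y)\,\rho(z)\,\theta\big(y-\eps z,\tfrac y\eps\big)\,dy\,dz .
\end{align*}
The first line is \eqref{norm}. For $z\in(0,1)^d$, the difference
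$\theta(y-\eps z,y/\eps)-\theta(y,y/\eps)$ is $O(\eps)$ and vanishes for $y$
outside a fixed ball, so the second line and the Cauchy--Schwarz inequality give
\eqref{close}. Finally, $\nabla_x+\frac1\eps\nabla_v$ sends the second factor in
\eqref{defE} to $0$ and the first to $(\nabla w)(\eps(v+k))$. As $a(v)=a(v+k)$,
this proves \eqref{inter}.
\end{proof}

\section{Homogenization of the transport equation}\label{sec:hom}

\subsection{The effective equation}

Let $a\in C^1(\T^d;\R^d)$ be divergence free. Its flow $T_t$, on $\R^d$ or on
$\T^d$, is $C^1$ in all variables and preserves Lebesgue measure. The problem
\begin{equation}\label{transport}
\partial_t u_\eps+a\big(\tfrac x\eps\big)\cdot\nabla_x u_\eps=0,
\qquad u_\eps(0,\cdot)=u^0_\eps\in L^2(\R^d),
\end{equation}
is solved by characteristics:
\begin{equation}\label{char}
u_\eps(t,x)=u_\eps^0\big(\eps\,T_{-t/\eps}(x/\eps)\big),
\qquad \|u_\eps(t)\|_{L^2}=\|u^0_\eps\|_{L^2}.
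\end{equation}
We take data that are bounded and oscillate with a profile $U^0\in H$, that is,
\begin{equation}\label{hd}\tag{h}
\sup_\eps\|u^0_\eps\|_{L^2}<\infty,\qquad
\int u^0_\eps(x)\,\theta\big(x,\tfrac x\eps\big)\,dx\to\iint U^0\theta\,dx\,dv
\end{equation}
as $\eps\to0$, for all $\theta\in C^1_c(\R^d\times\T^d)$. This is the sense in
which the data $u^0_\eps=U^0(x,x/\eps)$ are used in \cite{JT}; see section
\ref{sec:data}.

Since $\operatorname{div}a=0$, the distributional kernel of $a\cdot\nabla_v$ is
\begin{equation}\label{defK}
K=\Big\{g\in L^2(\T^d)\ \Big|\ \int_{\T^d} g\;a\cdot\nabla_v\zeta\,dv=0
\ \text{ for all }\zeta\in C^1(\T^d)\Big\}.
\end{equation}
The orthogonal projection $P$ onto $K$ acts in the variable $v$ only, and
componentwise on vectors. We need one algebraic fact about it, proved in Lemma
\ref{lem:P}:
\begin{equation}\label{pull}
P(ag)=(Pa)\,g\qquad\text{for } g\in K .
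\end{equation}

\begin{theorem}[Jabin--Tzavaras]\label{thm}
Assume \eqref{hd}. The problem
\begin{equation}\label{effective}
\partial_t f+(Pa)\cdot\nabla_x f=0,\qquad f(0,x,v)=PU^0(x,v),
\end{equation}
has a unique weak solution $f\in L^\infty(0,\infty;H)$, and $f(t,x,\cdot)\in K$
for a.e.\ $(t,x)$. The whole family \eqref{measure} converges weak-$\star$ to $f$:
\begin{equation}\label{conv}
\iint u_\eps(t,x)\,\theta\big(t,x,\tfrac x\eps\big)\,dx\,dt
\to\iiint f\,\theta\,dv\,dx\,dt
\end{equation}
for all $\theta\in L^1\big(0,\infty;L^2(\R^d;C(\T^d))\big)$. In particular,
$u_\eps\wto u=\int_{\T^d}f\,dv$ weak-$\star$ in $L^\infty(0,\infty;L^2(\R^d))$.
\end{theorem}

\begin{proof}
{\em Step 1: An identity on the torus.}
By \eqref{char}, changing $u^0_\eps$ by at most $\eps$ in $L^2$ affects neither
\eqref{hd} nor \eqref{conv}. We may thus assume $u^0_\eps\in C^1_c(\R^d)$, so that
$u_\eps$ is $C^1$. No bound on its derivatives will be needed. Put
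$F_\eps(t)=E_\eps u_\eps(t)$. By \eqref{inter}, $F_\eps$ is a $C^1$ solution of
\eqref{kinetic}. By \eqref{norm} it is bounded in $L^\infty(0,\infty;H)$, and by
\eqref{norm}, \eqref{close} and \eqref{hd}, $F_\eps(0)\wto U^0$ in $H$. Every
sequence $\eps\to0$ has a subsequence along which $F_\eps$ has a weak-$\star$
limit $f\in L^\infty(0,\infty;H)$. We work along such a subsequence.

Multiply the equation for $F_\eps$ by $\varphi\in C^1_c([0,\infty)\times\R^d)$ and
integrate in $t$ and $x$, but not in $v$. The result is
\begin{equation}\label{key}
a\cdot\nabla_v m_\eps=\eps\,r_\eps\qquad\text{on }\T^d,
\end{equation}
where
\begin{align*}
m_\eps(v)&=\iint\varphi\,F_\eps\,dx\,dt,\\
r_\eps(v)&=\iint\big(\partial_t\varphi+a(v)\cdot\nabla_x\varphi\big)F_\eps\,dx\,dt
+\int\varphi(0,x)\,F_\eps(0,x,v)\,dx .
\end{align*}
Note that $m_\eps\in C^1(\T^d)$. Also $m_\eps\wto m$ and $r_\eps\wto r$ in
$L^2(\T^d)$, where $m$ and $r$ are given by the same formulas with $f$ and $U^0$
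in place of $F_\eps$ and $F_\eps(0)$.

\medskip
{\em Step 2: The constraint and the equation.}
The right side of \eqref{key} tends to $0$ in $L^2$, so $m\in K$. In other words
$\iint\varphi\,(f-Pf)\,dx\,dt=0$ for every $\varphi$, and hence
$f(t,x,\cdot)\in K$ for a.e.\ $(t,x)$.

The left side of \eqref{key} is orthogonal to $K$, by \eqref{defK} with
$\zeta=m_\eps$. So $Pr_\eps=0$, and in the limit $Pr=0$. Since $Pf=f$ and, by
\eqref{pull}, $P(af)=(Pa)f$, this reads
\begin{equation}\label{weak}
\iint\big(\partial_t\varphi+Pa(v)\cdot\nabla_x\varphi\big)f\,dx\,dt
+\int\varphi(0,x)\,PU^0(x,v)\,dx=0
\end{equation}
for a.e.\ $v$. This is the weak form of \eqref{effective}, initial condition
included.

\medskip
{\em Step 3: Uniqueness and convergence.}
Let $f$ be any weak solution of \eqref{effective}. Taking $\varphi$ in a countable
dense family, we see that \eqref{weak} holds for all $\varphi$ when $v$ lies
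outside a single null set. For each such $v$ it is a transport equation with the
constant velocity $Pa(v)$, and therefore
\begin{equation}\label{formula}
f(t,x,v)=(PU^0)\big(x-t\,Pa(v),\,v\big)\qquad\text{a.e.}
\end{equation}
The solution is thus unique, and the whole family $F_\eps$ converges weak-$\star$
to it. Integrating \eqref{close} in time gives \eqref{conv} for
$\theta\in C^1_c([0,\infty)\times\R^d\times\T^d)$. These functions are dense in
$L^1(0,\infty;L^2(\R^d;C(\T^d)))$, and both sides of \eqref{conv} are bounded
functionals on that space, uniformly in $\eps$. So \eqref{conv} holds in general.
The last assertion is the case where $\theta$ does not depend on $v$.
\end{proof}

\noindent{\sc Examples.}
1. If the flow is ergodic, $P$ is the mean over $\T^d$. By \eqref{formula}, the
mean of $U^0$ is translated with the mean of $a$.

2. For a shear $a=(b(v_2),0)$, the projection averages in $v_1$ where
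$b(v_2)\ne0$ and is the identity elsewhere. Thus $Pa=a$, and
$u(t,x)=\int_{\T^2}U^0(x_1-t\,b(v_2),x_2,v)\,dv$ is a superposition of waves with
different speeds.

\subsection{The initial data: a counterexample and a criterion}\label{sec:data}

This section only compares hypotheses, and is not used in the proof. In \cite{JT}
the data are $u^0_\eps=U^0(x,x/\eps)$ with $U^0\in H$. The bound in \eqref{hd} is
assumed there explicitly. The limit in \eqref{hd} is taken as part of the meaning
of the notation, and is used in Step 3 of that proof.

Some such convention is unavoidable, because the graph $v=x/\eps$ is a null set.
Let $N$ be the union of these graphs over $\eps=1/n$, and take $a=0$ and
$U^0=g(x)\mathbf 1_N(x,v)$ with $0\ne g\in L^2(\R^d)$. Then the bound holds and
$U^0=0$ in $H$, but $u_{1/n}=g$ for all $n$.

Under the usual conventions the limit follows from the bound. Suppose that
$U^0\in H$ is continuous in one of the variables $x,v$ and measurable in the
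other, and let $U_M$ be its truncation at the levels $\pm M$. Since
$|U^0-U_M|\le|U^0|^2/M$, replacing $U^0$ by $U_M$ changes both integrals in
\eqref{hd} by $O(1/M)$, uniformly in $\eps$. For a large ball $B$, the function
$G=U_M\theta$ lies in $L^1(B;C(\T^d))$ or in $L^1(\T^d;C(\bar B))$. In both spaces
one has the classical limit $\int_B G(x,x/\eps)\,dx\to\int_B\int_{\T^d} G\,dv\,dx$,
see \cite[\S5]{Allaire}, and \eqref{hd} follows.

Finally, Theorem \ref{thm} also describes what happens under the bound alone. By
\eqref{norm} and \eqref{close}, every sequence $\eps\to0$ then has a subsequence
along which \eqref{hd} holds with some profile $V^0\in H$, and the proof applies
along that subsequence. Hence \eqref{conv} holds for the whole family, with $f$
given by \eqref{formula}, if and only if $PV^0=PU^0$ for every such $V^0$. Every
choice of representative of $U^0$ for which the conclusion of \cite{JT} is true is
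therefore covered.

\section{Appendix: A property of the projection}

Identity \eqref{pull} is the familiar rule for taking a factor out of a
conditional expectation. It rests on the classical fact that $K$ consists of the
functions invariant under the flow (compare \cite[\S\S1--2]{BH}). We prove both.

\begin{lemma}\label{lem:P}
If $b\in L^\infty(\T^d)$ and $g\in K$, then $P(bg)=(Pb)\,g$.
\end{lemma}

\begin{proof}
For $\zeta\in C^1(\T^d)$, the function $\zeta_t=\zeta\circ T_t$ is $C^1$.
Differentiating $\zeta_{t+s}=\zeta_t\circ T_s$ at $s=0$ gives
$\partial_t\zeta_t=a\cdot\nabla_v\zeta_t$. As $T_t$ preserves measure, for every
$g\in L^2(\T^d)$,
\[
\frac d{dt}\int (g\circ T_{-t})\,\zeta\,dv=\frac d{dt}\int g\,\zeta_t\,dv
=\int g\;a\cdot\nabla_v\zeta_t\,dv .
\]
By \eqref{defK}, it follows that $g\in K$ if and only if $g\circ T_t=g$ a.e.\ for
each $t$. So $K$ is stable under truncation, and under multiplication by its
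bounded elements.

If $g\in K$ is bounded, multiplication by $g$ is a self-adjoint operator that
preserves $K$. It therefore commutes with $P$, which is the claim. For general
$g\in K$, apply this to the truncations $g_n$ of $g$ at $\pm n$. Since $g_n\to g$
in $L^2$, we have $P(bg_n)\to P(bg)$ in $L^2$ and $(Pb)g_n\to(Pb)g$ in $L^1$.
\end{proof}

\end{document}
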